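\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^2(\mathbb{O})}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title[The degenerate octonionic Monge-Amp\`ere equation]{On the optimal regularity for the degenerate octonionic Monge-Amp\`ere equation on strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; Secondary 35J70, 32U15.}

\begin{abstract}
We study the Dirichlet problem for the octonionic Monge-Amp\`ere equation of two variables with right hand side $f\geq0$. For $f=0$, the solution was known to be $C^{1,1}_{loc}$ on the unit ball. We prove this on every strictly pseudoconvex domain with $C^2$ boundary, for $C^{1,1}$ boundary values and for $\sqrt f$ Lipschitz and semiconvex. If the boundary and the boundary values are $C^{3,1}$, we show that the octonionic Hessian is bounded up to the boundary for every nonnegative $f\in C^{1,1}(\overline\Omega)$, and that the solution is in $C^{1,1}(\overline\Omega)$ if $\sqrt f$ is also semiconvex. Examples show that the exponents are sharp. The boundary estimate comes from a blow-up argument and a Liouville theorem.
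\end{abstract}
\keywords{octonionic plurisubharmonic functions; degenerate octonionic Monge-Amp\`ere equation; Dirichlet problem; $C^{1,1}$-regularity; Liouville theorem}
\maketitle

\section{Introduction}
Octonionic plurisubharmonic ($OPSH$) functions of two variables and their Monge-Amp\`ere operator go back to Alesker \cite{A}. Alesker-Gordon \cite{AG} solved the analogue of the Calabi problem for this operator, and Wang \cite{W} developed its pluripotential theory on domains. In this paper we determine how regular the solution to the Dirichlet problem is when the right hand side is allowed to vanish.

Let $e_0=1,e_1,\dots,e_7$ be the standard basis of $\OO$. Write a point of $\OO^2=\RR^{16}$ as $x=(z,w)$, with $z=\sum z_ie_i$ and $w=\sum w_ke_k$. The {\it octonionic Hessian} $H(u)=Hess_\OO(u)$ takes values in the space $\HH$ of octonionic Hermitian $(2\times2)$-matrices. Its entries and determinant are
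\begin{gather*}
H_{11}=\Delta_zu,\qquad H_{22}=\Delta_wu,\qquad H_{12}=\overline{H_{21}}=\sum_{i,k}e_i\overline e_k\,u_{z_iw_k},\\
\det H(u)=H_{11}H_{22}-|H_{12}|^2 .
\end{gather*}
A $C^2$ function is $OPSH$ exactly when $H(u)\geq0$. For a continuous $OPSH$ function, $\det H(u)$ is a measure, which is weakly continuous under locally uniform convergence \cite[Theorem 1.1.3]{A}. A bounded domain $\Omega$ is {\it strictly pseudoconvex} if near each boundary point it has a $C^2$ defining function with positive definite octonionic Hessian. On such a domain we consider
\begin{equation}\label{eq:DP}
\left\{\begin{array}{ll}
u\in OPSH(\Omega)\cap C(\overline\Omega),&\\
\det H(u)=f\geq0,&\text{on }\Omega,\\
u=\varphi,&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Wang's comparison principle \cite[Theorem 1.1]{W} says that $\int_{\{u<v\}}\det H(u)\geq\int_{\{u<v\}}\det H(v)$ for continuous $OPSH$ functions with $\{u<v\}\Subset\Omega$. It implies in the usual way that \eqref{eq:DP} has at most one solution. The following two regularity results are known.

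\medskip
\noindent{\bf Theorem A} \cite[Theorem 1.2]{W} {\it If $\Omega$ is the unit ball, $f=0$ and $\varphi\in C^2(\partial\Omega)$, then the solution to \eqref{eq:DP} belongs to $C^{1,1}_{loc}(\Omega)$.}

\medskip
\noindent{\bf Theorem B} (Ma-Wu-Zhu \cite[Theorem 1.1]{MWZ}) {\it Let $\Omega$ be a smooth bounded domain and $0<f\in C^\infty(\overline\Omega)$. Suppose that some $\underline u\in C^\infty(\overline\Omega)$ satisfies $H(\underline u)>0$ and $\det H(\underline u)\geq f$ on $\overline\Omega$, and $\underline u=\varphi$ on $\partial\Omega$. Then \eqref{eq:DP} has a solution $u\in C^\infty(\overline\Omega)$ with $H(u)>0$ on $\overline\Omega$.}

\medskip
The proof of Theorem A follows Bedford-Taylor \cite{BT} and needs the automorphisms of the ball. The boundary estimate behind Theorem B depends on $\min f$. The estimates of Pidaparthy-Rubinstein \cite{PR} for ${\rm Spin}(9)$-invariant equations also require nondegeneracy. For $f=0$, Ma-Wu-Zhu proved the $C^{1,1}$-regularity, away from the pole, of the Green function, whose boundary values are zero.

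Our first theorem extends Theorem A to all strictly pseudoconvex domains. We call a function $v$ {\it semiconvex} on $\Omega$ if $v+K|x|^2$ is locally convex for some constant $K$. Boundary values of class $C^{k,1}$ are restrictions of $C^{k,1}$ functions on $\OO^2$.

\begin{thm}\label{thm:int}
Let $\Omega\subset\OO^2$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. Suppose that $\varphi\in C^{1,1}(\partial\Omega)$ and that $\sqrt f$ is Lipschitz and semiconvex on $\Omega$. Then \eqref{eq:DP} has a unique solution. It belongs to $Lip(\overline\Omega)\cap C^{1,1}_{loc}(\Omega)$, and
\[
|D^2u(x)|\leq\frac{C}{\operatorname{dist}(x,\partial\Omega)}\qquad\text{for a.e. }x\in\Omega.
\]
\end{thm}

The second theorem gives regularity up to the boundary. Its first part makes no assumption on $\sqrt f$.

\begin{thm}\label{thm:glob}
Let $\Omega\subset\OO^2$ be a bounded strictly pseudoconvex domain with $C^{3,1}$ boundary. Suppose that $\varphi\in C^{3,1}(\partial\Omega)$ and $0\leq f\in C^{1,1}(\overline\Omega)$. Then \eqref{eq:DP} has a unique solution $u$, and the following hold.

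(1) $H(u)\in L^\infty(\Omega)$. In particular, $u\in W^{2,m}(\Omega)\cap C^{1,\alpha}(\overline\Omega)$ for all $m<\infty$ and $\alpha<1$.

(2) If $\sqrt f$ is semiconvex, e.g. if $f=0$ or $\sqrt f\in C^{1,1}(\overline\Omega)$, then $u\in C^{1,1}(\overline\Omega)$.
\end{thm}

Both theorems are sharp in the scale of H\"older spaces. The solution need not be $C^2$. Neither the boundary nor $\varphi$ can be taken $C^{1,\alpha}$ in Theorem \ref{thm:int}, or $C^{3,\alpha}$ in Theorem \ref{thm:glob}, with $\alpha<1$. The power of the distance cannot be lowered, and $H(u)$ is not controlled by the $C^{1,\alpha}$-norm of $f$. Two endpoint questions are not settled here: whether a $C^{1,1}$ boundary suffices in Theorem \ref{thm:int}, and whether the semiconvexity of $\sqrt f$ can be dropped from Theorem \ref{thm:glob} (2).

The real homogeneous analogue of Theorem \ref{thm:int} is due to Trudinger-Urbas \cite{TU}. The complex analogue was proved by Zhou \cite{Z} on domains with $C^3$ boundary. Global $C^{1,1}$-regularity for real and complex equations with $f^{1/n}\in C^{1,1}$ is due to Krylov \cite{Kr}; see also Ivochkina-Trudinger-Wang \cite{ITW}. Our condition $f\in C^{1,1}$ is the case $n=2$ of the condition $f^{1/(n-1)}\in C^{1,1}$ of Guan-Trudinger-Wang \cite{GTW} for the real Monge-Amp\`ere equation. The corresponding problem for the real $2$-Hessian equation is treated by Lyu \cite{L}.

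To prove Theorem \ref{thm:int} we let the direction of differentiation move with the point. This is the idea of Krylov's quasiderivatives, on which \cite{Z} is also based. One difficulty is that, by non-associativity, no symmetry of the equation rotates one octonionic line while fixing its orthogonal complement. We replace such symmetries by linear maps depending on the solution (Lemma \ref{lem:Y}). Another is that the normal is only $C^1$. We extend it inside by solving the linearized equation.

For Theorem \ref{thm:glob}, the method of \cite{Kr,ITW} would need a maximum principle for real second derivatives, which we do not have when only $f\in C^{1,1}$. Instead we blow up at the boundary point where $\Delta u$ is largest. The limit depends on nine real variables and solves Donaldson's equation \cite{D} on a paraboloid, where we classify it.

Section 2 contains the linear algebra and the first order estimates. The interior estimate is proved in Section 3, the Liouville theorem in Section 4, and the boundary estimate in Section 5. In Section 6 we deduce the two theorems and give the examples.

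\section{Octonionic linear algebra and the linearized operator}
\subsection{Hermitian matrices as real quadratic forms}
We identify $A\in\HH$ with the real symmetric $(16\times16)$-matrix of the quadratic form
\[
A[\xi]=A_{11}|\xi_1|^2+2\langle\xi_1,A_{12}\xi_2\rangle+A_{22}|\xi_2|^2,\qquad\xi=(\xi_1,\xi_2)\in\OO^2,
\]
and write $A[\xi,\eta]$ for the bilinear form. The real determinant and trace are $\det_\RR$ and ${\rm tr}_\RR$. We use the following standard facts (cf. \cite{A} and \cite[Section 2]{MWZ}).

(a) $A$ has eigenvalues $\lambda_1,\lambda_2$, each repeated eight times, and $\det A=\lambda_1\lambda_2$. Its cofactor matrix is $A^\#=(\lambda_1+\lambda_2)I-A$. The matrix $H(v)$ is $8$ times the orthogonal projection of $D^2v$ onto $\HH$, and ${\rm tr}_\RR(A^\#D^2v)=2\det(A,H(v))$, where $\det(\cdot,\cdot)$ is the polarization of $\det$. If $A,B\geq0$, then $\det(A,B)\geq\sqrt{\det A\det B}$.

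(b) Let $T$ be an element of ${\rm Spin}(9)$, a dilation of $z$ or $w$, or a shear $(z+\mathbf qw,w)$ or $(z,w+\mathbf qz)$ with $\mathbf q\in\OO$. Then $H(v\circ T)=T^T(H(v)\circ T)T$, so $\det H$ is multiplied by $|\det_\RR T|^{1/4}$.

(c) ${\rm Spin}(9)$ is transitive on $S^{15}$. Hence for a unit vector $\nu$ and any $\eta$, there is $X\in\RR I\oplus\mathfrak{spin}(9)$ with $X\nu=\eta$ and $|X|\leq C|\eta|$.

\begin{lem}\label{lem:Y}
Let $0<a\in\HH$ and $\nu,\eta\in\OO^2$ with $|\nu|=1$. There exist a real matrix $Y$ and $\mathbf j\in\OO$ with $|\mathbf j|\leq|\eta|$ such that $Y\nu=\eta$, ${\rm tr}_\RR(Y^TaY)=8a[\eta]$, and, for all $t\in\RR$,
\[
a_t:=(I+tY)^Ta(I+tY)\in\HH,\qquad\det a_t=|1+t\mathbf j|^2\det a .
\]
\end{lem}
\begin{proof}
By (c) we may assume $\nu=(1,0)$. Let $\mathbf q=\overline{a_{12}}$. Put $\mathbf c=\mathbf q$ if $\mathbf q\neq0$, and $\mathbf c=1$ otherwise. Define
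\[
Yv=\big(\mathbf c^{-1}((\mathbf c\eta_1)v_1),\ \eta_2v_1\big),\qquad\mathbf j=\eta_1 .
\]
By alternativity, the first component of $(I+tY)v$ is $\mathbf c^{-1}((\mathbf c(1+t\eta_1))v_1)$. Its norm is $|1+t\eta_1||v_1|$, and its product with $\mathbf q$ on the left is $(\mathbf q(1+t\eta_1))v_1$. Since $\langle\mathbf av_1,\mathbf bv_1\rangle=\langle\mathbf a,\mathbf b\rangle|v_1|^2$, we get
\[
a_t[v]=a[\nu+t\eta]\,|v_1|^2+2\big\langle(\mathbf q(1+t\eta_1)+ta_{22}\eta_2)v_1,v_2\big\rangle+a_{22}|v_2|^2 .
\]
So $a_t\in\HH$. The coefficient of $t^2$ gives $a[Yv]=a[\eta]|v_1|^2$, and hence the trace. Finally, $I+tY$ is block triangular with $|\det_\RR(I+tY)|=|1+t\eta_1|^8$.
\end{proof}

\subsection{The linearized operator and first order estimates}
In the rest of this section and in Sections 3 and 5, all data are smooth. Namely, $\rho,\varphi\in C^\infty(\OO^2)$, $\Omega=\{\rho<0\}$, $0<f\in C^\infty(\overline\Omega)$, and $u\in C^\infty(\overline\Omega)$ solves \eqref{eq:DP}. Put $d=-\rho$. We assume that
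\begin{equation}\label{eq:S}
\begin{gathered}
\operatorname{diam}\Omega+\|\rho\|_{C^2}+\|\varphi\|_{C^2}+\sup f\leq K,\\
H(\rho)\geq I\ \text{ on }\overline\Omega,\qquad|\nabla d|\geq1/K\ \text{ where }0\leq d\leq1/K,
\end{gathered}
\end{equation}
together with one of the conditions
\begin{align}
&|\nabla\sqrt f|\leq K,\qquad D^2\sqrt f\geq-KI,\tag{I}\\
&\|\rho\|_{C^4}+\|\varphi\|_{C^4}+\|f\|_{C^2(\overline\Omega)}\leq K.\tag{II}
\end{align}
Positive constants $c,C$ depend only on $K$ unless we say otherwise. Set
\[
a=H(u)^\#,\qquad Lv={\rm tr}_\RR(aD^2v),\qquad|\eta|_a^2=a[\eta],\qquad p=\Delta u .
\]
By (a), and by differentiating the equation,
\begin{equation}\label{eq:L}
\begin{gathered}
(f/p)I\leq a\leq pI,\qquad2\sqrt f\leq p,\qquad L|x|^2=16p,\qquad Ld\leq-p,\\
Lu=2f,\qquad Lu_\xi=f_\xi,\qquad Lu_{\xi\xi}=f_{\xi\xi}-2\det H(u_\xi).
\end{gathered}
\end{equation}
In particular $\sqrt f|\nabla d|\leq\sqrt p\,|\nabla d|_a$. Treating $d\leq1/K$ and $d>1/K$ separately, we obtain
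\begin{equation}\label{eq:fd}
\varrho\sqrt{f/d}\leq C\big(p+\varrho^2|\nabla d|_a^2/d\big)\qquad\text{for }0\leq\varrho\leq K.
\end{equation}

\begin{lem}\label{lem:C1}
Under (I) or (II), we have $|u-\varphi|\leq Cd$, $|\nabla u|\leq C$, and
\begin{equation}\label{eq:df}
|f_\xi|\leq C\sqrt f\,\big(|\xi|+|d_\xi|/\sqrt d\big).
\end{equation}
Under (II), we also have $|f_\xi|\leq C(\sqrt f|\xi|+|d_\xi|)$.
\end{lem}
\begin{proof}
Under (I), \eqref{eq:df} is obvious. Assume (II). Taylor's formula for $f\geq0$ on a ball of radius $cd$ gives $|\nabla f|\leq C(\sqrt f+f/d)$. This proves both bounds on $f_\xi$ where $d>1/K$. As $|\nabla f|\leq K$, it also gives $|\nabla f|\leq C\sqrt{f/d}$ everywhere. Where $d\leq1/K$, the level sets of $d$ are closed hypersurfaces of bounded curvature. Taylor's formula along their geodesics gives $|f_\xi|\leq C\sqrt f|\xi|$ for $\xi\perp\nabla d$. Both bounds follow by splitting $\xi$ into tangential and normal parts.

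Since $|L(u-\varphi)|\leq Cp\leq-CLd$, we have $|u-\varphi|\leq Cd$. So $|\nabla u|\leq C$ on $\partial\Omega$. For $|\xi|=1$, \eqref{eq:fd} and \eqref{eq:df} give $|Lu_\xi|\leq C(p+|\nabla d|_a^2/d)\leq-CL\sqrt d$. Now apply the maximum principle.
\end{proof}

The function $g:=(u-\varphi)/\rho$ is smooth on $\overline\Omega$, $|g|\leq C$, and
\begin{equation}\label{eq:g}
D^2u=D^2\varphi+gD^2\rho+\nabla g\otimes\nabla\rho+\nabla\rho\otimes\nabla g\qquad\text{on }\partial\Omega.
\end{equation}

\begin{lem}\label{lem:barrier}
Let $G\subset\Omega\cap\{|x|<K\}$ be open. Let $d$ be any smooth function on $\overline G$ such that, in $G$, we have $0<d\leq K$, $Ld\leq-p/K$, and $|\nabla d|\geq1/K$ where $d\leq1/K$. If $\Psi\in C^2(\overline G)$ satisfies
\[
|L\Psi|\leq A\big(p+|x|\sqrt{f/d}\big)\ \text{ in }G,\qquad|\Psi|\leq A|x|^2\ \text{ on }\partial G,
\]
then $|\Psi|\leq CA(|x|^2+d)$. Here $C$ depends only on this $K$, and not on the other data.
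\end{lem}
\begin{proof}
The proof of \eqref{eq:fd} applies to this $d$. Moreover,
\[
L(|x|^2\sqrt d)\leq16p\sqrt d+\frac{2a[x,\nabla d]}{\sqrt d}-\frac{|x|^2|\nabla d|_a^2}{4d^{3/2}}\leq24p\sqrt d-\frac{|x|^2|\nabla d|_a^2}{8d^{3/2}} .
\]
So for large $C_1$, the function $\psi=C_1d+|x|^2(1+\sqrt d)$ satisfies $L\psi\leq-c(p+|x|\sqrt{f/d})$. Compare $\pm\Psi$ with $CA\psi$.
\end{proof}

\section{The interior estimate}
\begin{prop}\label{prop:int}
Assume (I). There is $\varepsilon=\varepsilon(K)>0$ such that if $\rho=\rho_1+\rho_2$ with $|D^2\rho_2|\leq\varepsilon$ on $\OO^2$ and $\|\rho_1\|_{C^3}\leq K'$, then
\[
u_{\xi\xi}\leq C(K,K')\big(|\xi|^2+\rho_\xi^2/d\big)\qquad\text{in }\Omega.
\]
\end{prop}

\subsection{Differentiation along moving directions}
Fix $x_0\in\Omega$. We call a vector field $\xi(x)=\xi+Y^T(x-x_0)$ {\it admissible} at $x_0$ if $Y=\lambda I+Y_1$, where $\lambda\in\RR$ and $Y_1$ is given by Lemma \ref{lem:Y} for $a(x_0)$ and some $\nu,\eta$. We attach to it the number
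\[
\EE=p|\xi|^2+p\lambda^2+|\eta|_a^2 .
\]
Then $|Y|_a^2:={\rm tr}_\RR(Y^TaY)\leq16(p\lambda^2+|\eta|_a^2)$. Constant fields are admissible, with $\lambda=0$ and $\eta=0$.

\begin{lem}\label{lem:var}
Under (I), an admissible field satisfies, at $x_0$,
\[
|L(\nabla u\cdot\xi(x))|\leq C\sqrt{p\EE},\qquad L\big(D^2u[\xi(x)]\big)\geq-C\EE .
\]
\end{lem}
\begin{proof}
Let $u^t(x)=u(x+t\xi(x))$ and $a_t=(I+tY)^Ta(x_0)(I+tY)$. For small $t$, Lemma \ref{lem:Y} gives $a_t\in\HH$ and $\sqrt{\det a_t}=m(t)\sqrt{f(x_0)}$, where $m(t)=(1+t\lambda)|1+t(\lambda+\mathbf j)|$. By (a),
\begin{equation}\label{eq:var}
Lu^t(x_0)={\rm tr}_\RR\big(a_tD^2u(x_0+t\xi)\big)\geq2m(t)\sqrt{f(x_0)}\sqrt{f(x_0+t\xi)},
\end{equation}
with equality at $t=0$. So at $t=0$ the first derivatives of the two sides agree, and the second derivatives obey the same inequality. On the left these derivatives are the two quantities in the lemma. On the right we use (I) and
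\[
|m'(0)|\leq2|\lambda|+|\mathbf j|,\qquad m''(0)\geq-2|\lambda||\mathbf j|,\qquad\sqrt f|\mathbf j|\leq\sqrt p\,|\eta|_a,\qquad\sqrt f\leq\min(p,C).\qedhere
\]
\end{proof}

\subsection{A barrier depending on the direction}
Let $N_2$ be the vector field with $LN_2=0$ in $\Omega$ and $N_2=\nabla\rho_2$ on $\partial\Omega$. Put
\[
N=\nabla\rho_1+N_2,\qquad n=\sum_k|\nabla N_{2,k}|_a^2,\qquad\omega=p+n,
\]
where $k$ runs over the sixteen real components. Let $E\geq0$ solve $LE=-2n$ with $E=0$ on $\partial\Omega$.

For fixed $x_1\in\Omega$, the function $E+|N_2-\nabla\rho_2(x_1)|^2$ is annihilated by $L$, and is at most $\varepsilon^2|x-x_1|^2$ on $\partial\Omega$. So it is at most $\varepsilon^2(|x-x_1|^2+16d)$ in $\Omega$. Taking $x=x_1$, we get
\begin{equation}\label{eq:E}
E+|N-\nabla\rho|^2\leq16\varepsilon^2d,\qquad|\nabla d|_a^2\leq2|N|_a^2+32\varepsilon^2dp .
\end{equation}
Let $\Gamma=\sum_{i,k}a_{ik}\partial_iN_k$. If $\varepsilon\leq1/40$, then
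\begin{equation}\label{eq:Gamma}
\Gamma\geq L\rho-8\varepsilon p-\sqrt{8pn}\geq\tfrac12L\rho-8n .
\end{equation}

For parameters $0<\mu<1$ and $\kappa>0$, define
\[
\tau=d+\mu,\qquad y=E/\tau,\qquad\phi=\kappa+\log(\tau/\mu)-40y+4y^2 .
\]
Since $0\leq y\leq16\varepsilon^2d/\tau\leq16\varepsilon^2\log(\tau/\mu)$, we have $\phi\geq\kappa+\frac12\log(\tau/\mu)$ and $39\leq40-8y\leq40$. From $E=\tau y$ we get $\tau Ly=-2n+yL\rho-2a[\nabla d,\nabla y]$. Therefore
\begin{align*}
-L\phi&=\frac{L\rho}\tau+\frac{|\nabla d|_a^2}{\tau^2}+(40-8y)Ly-8|\nabla y|_a^2\\
&\leq\frac{L\rho+C\varepsilon^2p-78n}\tau+C\frac{|\nabla d|_a^2}{\tau^2}-7|\nabla y|_a^2 .
\end{align*}
By \eqref{eq:E}, we can now fix $\varepsilon=\varepsilon(K)$ so small that
\begin{equation}\label{eq:phi}
-L\phi\leq\frac{L\rho+p/4-78n}\tau+C\frac{|N|_a^2}{\tau^2}-7|\nabla y|_a^2 .
\end{equation}
In the rest of this section constants may also depend on $K'$. Thus $|LN|\leq Cp$ and $\sum_k|\nabla N_k|_a^2\leq C\omega$.

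Let $\zeta=\tau+E$, so that $L\zeta\leq-\omega$. Let $h=\zeta-c_0\zeta^{3/2}$, with $c_0>0$ so small that $\frac12\leq dh/d\zeta\leq1$. Then
\begin{equation}\label{eq:h}
\tau/2\leq h\leq2\tau,\qquad Lh\leq-\tfrac12\omega-c\,\tau^{-1/2}|\nabla\zeta|_a^2 .
\end{equation}
Our barrier is the positive definite matrix function
\[
B=hI+\Lambda\,\frac{N\otimes N}\phi .
\]

\begin{lem}\label{lem:B}
There are constants $\Lambda,\mu,c,C$, independent of $\kappa$, such that for all $x_0\in\Omega$ and $\xi\in\OO^2$, some admissible field with $\xi(x_0)=\xi$ satisfies
\[
L\big(B[\xi(x)]\big)\leq-c\,\EE+C|B\xi|_a^2\qquad\text{at }x_0 .
\]
\end{lem}
\begin{proof}
We choose in order $\Lambda$ large, $\tau_0$ small and $\mu$ small. Constants in this proof depend on them only as indicated. Put $b=N\cdot\xi(x)$ and $\theta=b/\phi$. At $x_0$ we have $\nabla b=\sum_k\xi_k\nabla N_k+YN$, and
\begin{align}
L(b^2/\phi)&=\frac2\phi|\nabla b-\theta\nabla\phi|_a^2+2\theta Lb-\theta^2L\phi,\label{eq:Lb}\\
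L(h|\xi(x)|^2)&=|\xi|^2Lh+4a[\nabla h,Y\xi]+2h|Y|_a^2.\label{eq:Lh}
\end{align}

{\it Case 1: $\tau(x_0)\leq\tau_0$.} Here $|N|\geq c$ by \eqref{eq:E}. Take $\lambda=-\theta/\tau$, $\nu=N/|N|$, and
\[
|N|\eta=\theta\Big(\frac{N-\nabla\rho}\tau-(40-8y)\nabla y\Big)-\sum_k\xi_k\nabla N_k .
\]
This choice gives $\nabla b=\theta\nabla\phi$. By \eqref{eq:E},
\begin{equation}\label{eq:eta}
\begin{aligned}
|\eta|_a&\leq C\big(|\xi|\sqrt\omega+|\theta|\sqrt{p/\tau}+|\theta||\nabla y|_a\big),\\
|Y|_a&\leq C\big(|\xi|\sqrt\omega+|\theta|\sqrt p/\tau+|\theta||\nabla y|_a\big).
\end{aligned}
\end{equation}
Also $|Lb-2\lambda\Gamma|\leq C(|\xi|p+\sqrt\omega|\eta|_a)$. Hence, for small $\tau_0$,
\[
2\theta Lb\leq-\frac{4\theta^2\Gamma}\tau+\frac{\theta^2\omega}{4\tau}+\theta^2|\nabla y|_a^2+C\tau|\xi|^2\omega .
\]
By \eqref{eq:Gamma}, $-4\Gamma+L\rho+p/4-78n\leq-\frac34\omega$. Put $R=\omega/\tau+|\nabla y|_a^2$. Then \eqref{eq:phi} and \eqref{eq:Lb} give
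\begin{equation}\label{eq:first}
L(b^2/\phi)\leq-\tfrac12\theta^2R+C\theta^2|N|_a^2/\tau^2+C\tau|\xi|^2\omega .
\end{equation}

By \eqref{eq:eta}, the last two terms of \eqref{eq:Lh} satisfy
\begin{align*}
2h|Y|_a^2&\leq C\theta^2R+C\tau|\xi|^2\omega,\\
4a[\nabla h,Y\xi]&\leq\tfrac18|\xi|^2\omega+C|\xi|^2|\nabla\zeta|_a^2+C\theta^2\big(|\nabla\zeta|_a^2/\tau^2+|\nabla y|_a^2\big).
\end{align*}
Since $\nabla\zeta=(1+y)\nabla d+\tau\nabla y$, \eqref{eq:E} gives $|\nabla\zeta|_a^2/\tau^2\leq C(R+|N|_a^2/\tau^2)$. For small $\tau_0$, the term $C|\xi|^2|\nabla\zeta|_a^2$ is absorbed by \eqref{eq:h}. Adding $\Lambda$ times \eqref{eq:first}, we get for $\Lambda\geq1$
\[
L(B[\xi(x)])\leq\big(-\tfrac38+C\Lambda\tau\big)|\xi|^2\omega-\big(\tfrac12\Lambda-C\big)\theta^2R+C\Lambda\theta^2|N|_a^2/\tau^2 .
\]
Now $\Lambda\theta N=B\xi-h\xi$. So the last term is at most $C\Lambda^{-1}(\mu^{-2}|B\xi|_a^2+|\xi|^2p)$. Fixing $\Lambda$ large and then $\tau_0$ small, we obtain
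\[
L(B[\xi(x)])\leq-\tfrac14|\xi|^2\omega-\theta^2R+C\mu^{-2}|B\xi|_a^2 .
\]
This suffices, because $\EE\leq C\mu^{-1}(|\xi|^2\omega+\theta^2R)$.

{\it Case 2: $\tau(x_0)>\tau_0$.} Take $Y=0$. Here $\phi\geq\frac12\log(\tau_0/\mu)$ is as large as we wish, and $|\theta|\leq C|\xi|/\phi$. The first term of \eqref{eq:Lb} is at most $C\phi^{-1}(|\xi|^2\omega+\theta^2p/\tau_0^2+\theta^2|\nabla y|_a^2)$. Its last part is absorbed by the last term of \eqref{eq:phi}. Thus $L(b^2/\phi)\leq C(\tau_0)|\xi|^2\omega/\phi$. For small $\mu$, \eqref{eq:h} then gives $L(B[\xi])\leq-\frac14|\xi|^2\omega\leq-\frac14\EE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Take $\kappa=\Lambda/(1+\max_{\partial\Omega}|\nabla g|^2)$. As in Pogorelov's method, we add a gradient term and consider
\[
M=\max_{x\in\overline\Omega,\ |\xi|=1}\frac{u_{\xi\xi}+u_\xi^2}{B[\xi]} .
\]
On $\partial\Omega$ we have $N=\nabla\rho$ and $\phi=\kappa$. There \eqref{eq:g} gives $u_{\xi\xi}+u_\xi^2\leq C+|\nabla g|^2\rho_\xi^2\leq CB[\xi]$.

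Suppose that $M$ is attained at $(x_0,\xi)$ with $x_0\in\Omega$, and take the field of Lemma \ref{lem:B}. The function
\[
W(x)=D^2u[\xi(x)]+(\nabla u\cdot\xi(x))^2-MB[\xi(x)]
\]
is nonpositive and vanishes at $x_0$. Maximality in $\xi$ gives $D^2u\,\xi+u_\xi\nabla u=MB\xi$. So the gradient of $\nabla u\cdot\xi(x)$ at $x_0$ is $MB\xi-u_\xi\nabla u+Y\nabla u$. By Lemmas \ref{lem:C1}, \ref{lem:var} and \ref{lem:B},
\[
0\geq LW(x_0)\geq(M^2-CM)|B\xi|_a^2+(cM-C)\EE .
\]
Since $\EE>0$, we get $M\leq C$ in all cases. Finally $\phi\geq d/(2\tau)\geq cd$, and $(N\cdot\xi)^2\leq2\rho_\xi^2+Cd|\xi|^2$ by \eqref{eq:E}. Hence $B[\xi]\leq C(|\xi|^2+\rho_\xi^2/d)$.
\end{proof}

\section{A Liouville theorem on the paraboloid}
In this section functions depend only on $z$ and $s=\operatorname{Re}w$, and $\nabla,\Delta$ act on $z\in\RR^8$. For such a function $\Phi$, the entries of $H(\Phi)$ are $\Delta\Phi$, $\nabla\Phi_s$ and $\Phi_{ss}$. So
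\[
\det H(\Phi)=\Phi_{ss}\Delta\Phi-|\nabla\Phi_s|^2 .
\]
We call $U$ a {\it viscosity solution} of $\det H(U)=\gamma$ if the following holds for every smooth $\Phi$. At an interior local maximum of $U-\Phi$, we have $\det H(\Phi)\geq\gamma$. At an interior local minimum where $H(\Phi)>0$, we have $\det H(\Phi)\leq\gamma$.

\begin{thm}\label{thm:Liou}
Let $\mathcal U=\{(z,s);s>|z|^2\}$, $\beta\in\RR^8$, and let $\gamma\geq0$ be a constant. Suppose that $U\in C^1(\overline{\mathcal U})\cap W^{2,\,2}_{loc}(\mathcal U)$ is a viscosity solution of $\det H(U)=\gamma$, and that
\[
H(U)\geq0,\quad\Delta U\leq C(1+s)\quad\text{a.e.},\qquad U=(\beta\cdot z)|z|^2\quad\text{on }\partial\mathcal U .
\]
Then $\beta=0$, $\gamma=0$ and $U=\lambda_0(|z|^2-s)$ for a constant $\lambda_0\geq0$.
\end{thm}

The proof turns the equation into an obstacle problem by a partial Legendre transform, as is done in the complex case in \cite{RW}. Step 3 contains a version of Kiselman's minimum principle \cite{Ki}, and Step 4 uses Caffarelli's nondegeneracy argument \cite{C}.

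\begin{proof}
{\it Step 1: $\beta=0$ and $\gamma=0$.} For fixed $s$, $U$ is subharmonic on $\{|z|^2<s\}$ and equals $s\,\beta\cdot z$ on its boundary. Hence $U\leq s\,\beta\cdot z$. For $A,\eta>0$, consider
\[
\Phi=s\,\beta\cdot z-A(s-|z|^2)+\eta s(2s-|z|^2)\qquad\text{on }G=\mathcal U\cap\{s<A/\eta\}.
\]
Then $U\leq\Phi$ on $\partial G$. In $G$ we have $\eta|z|\leq\sqrt{A\eta}$ and
\[
\det H(\Phi)=64\eta(A-\eta s)-|\beta-2\eta z|^2 .
\]
If $(\beta,\gamma)\neq0$, this is less than $\gamma$ for small $\eta$. Then $U\leq\Phi$ in $G$, and so $U_s(0,0)\leq-A$. This is impossible, since $A$ is arbitrary.

{\it Step 2: the slope at infinity is constant.} Now $U\leq0$ is convex in $s$ and vanishes on $\partial\mathcal U$. So $U_s\leq0$, and
\[
\lambda_0(z):=-\lim_{s\to\infty}U_s(z,s)=-\lim_{s\to\infty}U(z,s)/s\geq0
\]
exists. The functions $U(\cdot,s)/s$ and their Laplacians are locally bounded as $s\to\infty$. Hence the second limit is locally uniform. For a ball $B$ and large $S$, $H(U)\geq0$ gives
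\[
\int_S^\infty\!\!\int_B\frac{|\nabla U_s|^2}{1+s}\,dz\,ds\leq C\int_B\int_S^\infty U_{ss}\,ds\,dz<\infty .
\]
So $\nabla U_s(\cdot,s_j)\to0$ in $L^2(B)$ along some sequence $s_j\to\infty$. Thus $\lambda_0$ is constant.

{\it Step 3: the Legendre transform.} For $\lambda>\lambda_0$, put
\[
\psi_\lambda(z)=\min_{s\geq|z|^2}\big(U(z,s)+\lambda s\big),\qquad v_\lambda=\lambda|z|^2-\psi_\lambda\geq0 .
\]
By Step 2 the minimizers are locally bounded, so these functions are continuous.

We claim that $\psi_\lambda$ is subharmonic. Take a ball $B$ and $\eta>0$. By the convexity in $s$ and a partition of unity, there is a continuous function $\zeta>|z|^2$ on $\partial B$ with $U(z,\zeta)+\lambda\zeta\leq\psi_\lambda+\eta$. Extend $\zeta$ harmonically to $B$. Then $\zeta>|z|^2$ on $\overline B$. For smooth $U$ with $H(U)\geq0$,
\[
\Delta\big(U(z,\zeta(z))\big)=\Delta U+2\nabla U_s\cdot\nabla\zeta+U_{ss}|\nabla\zeta|^2\geq0 .
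\]
By mollification, $U(z,\zeta)+\lambda\zeta$ is subharmonic in our case too. It majorizes $\psi_\lambda$, so letting $\eta\to0$ gives the mean value inequality for $\psi_\lambda$.

We claim next that $\psi_\lambda$ is superharmonic on $\{v_\lambda>0\}$. Otherwise there are $z_0$ in this set and a smooth $\zeta$ with $\Delta\zeta(z_0)>0$ such that $\psi_\lambda-\zeta$ has a strict local minimum at $z_0$. The minimizers over $z_0$ form a compact segment $J$, which lies in $\mathcal U$ because $v_\lambda(z_0)>0$. On a small compact neighborhood of $J$, the function $U+\lambda s-\zeta$ attains its minimum exactly on $J$. Let $\Phi=\zeta-\lambda s+\eta s^2$. For small $\eta>0$, $U-\Phi$ has an interior local minimum near $J$, and $H(\Phi)>0$ there. This contradicts $\gamma=0$.

{\it Step 4: conclusion.} By Step 3, $\Delta v_\lambda\leq16\lambda$ on $\RR^8$, with equality on $\{v_\lambda>0\}$. In particular, $v_\lambda$ is subharmonic. Its mean over $\{|z|<2R\}$ is at most $v_\lambda(0)+4\lambda R^2$. Hence
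\[
\Theta(\lambda):=\limsup_{R\to\infty}R^{-2}\sup_{|z|\leq R}v_\lambda(z)<\infty .
\]
If $v_\lambda(z_0)>0$, apply the maximum principle to $v_\lambda-\lambda|z-z_0|^2$ on $\{v_\lambda>0\}\cap\{|z-z_0|<R\}$. It gives $\sup_{|z-z_0|=R}v_\lambda\geq\lambda R^2$. So for each $\lambda$, either $v_\lambda\equiv0$ or $\Theta(\lambda)\geq\lambda$.

But $v_\lambda(z)=\max_s\big(-U-\lambda(s-|z|^2)\big)$ is convex and nonincreasing in $\lambda$. Therefore $\Theta$ is continuous and nonincreasing on $(\lambda_0,\infty)$. By the dichotomy, it vanishes for large $\lambda$, and then for all $\lambda>\lambda_0$ by connectedness. Thus $v_\lambda\equiv0$ for all $\lambda>\lambda_0$, which gives $-U\leq\lambda_0(s-|z|^2)$. The opposite inequality follows from $-U_s\geq\lambda_0$.
\end{proof}

\section{The boundary estimate}
\begin{prop}\label{prop:bdry}
Under (II), $\Delta u\leq C$ in $\Omega$ and $|D^2u|\leq C$ on $\partial\Omega$.
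\end{prop}

\subsection{Three lemmas}
\begin{lem}\label{lem:lap}
$\sup_\Omega p\leq\max_{\partial\Omega}p+C$.
\end{lem}
\begin{proof}
For a coordinate direction $k$, the matrix $H(u_k)-(p_k/p)H(u)$ is traceless, so its determinant is nonpositive. Expanding it gives $\det H(u_k)\leq p_kf_k/p$. By \eqref{eq:L}, $Lp\geq\Delta f-2\nabla f\cdot\nabla p/p$. Take the origin in $\overline\Omega$. At an interior maximum of $p+|x|^2$ we have $\nabla p=-2x$, and so $16p\leq C+C/p$.
\end{proof}

The next lemma is the mixed derivative estimate. It uses the spin rotations as in \cite{MWZ}, with a barrier that does not depend on $\min f$.

\begin{lem}\label{lem:mixed}
The tangential gradient of $g$ on $\partial\Omega$ is bounded by $C$.
\end{lem}
\begin{proof}
Let $0\in\partial\Omega$ and let $\tau$ be a unit tangent vector at $0$. By (c), choose a bounded $X\in\RR I\oplus\mathfrak{spin}(9)$ with $X^T\nabla\rho(0)=-D^2\rho(0)\tau$. Then $Z=(\tau+Xx)\cdot\nabla$ satisfies $Z\rho=O(|x|^2)$. By (b), $LZu-Zf$ is a bounded constant multiple of $f$. By \eqref{eq:df}, Lemma \ref{lem:barrier} applies on $\Omega$, with $A=C$, to
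\[
\Psi=Z(u-\varphi)=gZ\rho+\rho Zg .
\]
So the normal derivative of $\Psi$ at $0$, which is $\pm|\nabla\rho(0)|g_\tau(0)$, is bounded.
\end{proof}

By \eqref{eq:g}, all second derivatives of $u$ on $\partial\Omega$ except the double normal one are now bounded. So Proposition \ref{prop:bdry} reduces to a bound for $M:=\max_{\partial\Omega}p$.

\begin{lem}\label{lem:Jac}
The function $V=\Delta_zu$ satisfies
\[
L(V^{3/4})\geq\tfrac34V^{-1/4}\big(\Delta_zf-2\nabla_zf\cdot\nabla_zV/V\big).
\]
\end{lem}
\begin{proof}
The inequality is invariant under the shears $(z+\mathbf qw,w)$. So we may assume $H_{12}=0$ at the given point. With $W=H_{22}$, we then have $f_{z_i}=WV_{z_i}+VW_{z_i}$ and $|\nabla V|_a^2=W|\nabla_zV|^2+V|\nabla_wV|^2$. By \eqref{eq:L},
\[
LV=\Delta_zf-\frac{2\nabla_zf\cdot\nabla_zV}V+\frac{2W}V|\nabla_zV|^2+2\sum_i|\partial_{z_i}H_{12}|^2 .
\]
Alternativity gives $\overline e_i(e_j\mathbf q)+\overline e_j(e_i\mathbf q)=2\delta_{ij}\mathbf q$, and hence $\sum_i\overline e_i\,\partial_{z_i}H_{12}=\sum_k\overline e_kV_{w_k}$. Thus $|\nabla_wV|^2\leq8\sum_i|\partial_{z_i}H_{12}|^2$. The last two terms of $LV$ therefore add up to at least $|\nabla V|_a^2/(4V)$, and the lemma follows.
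\end{proof}

\subsection{Growth estimates near the maximum point}
Suppose that Proposition \ref{prop:bdry} fails. Then there is a sequence of problems with the same $K$ along which $M\to\infty$. We omit the index of the sequence.

Write $w=s+t$ with $s\in\RR$ and $t\in\operatorname{Im}\OO$. Move the boundary point where $p=M$ to $0$. Rotate by ${\rm Spin}(9)$ and multiply $\rho$ by a bounded factor so that
\[
\rho=q(z)-s+O(|z|^3+|z||w|+|w|^2).
\]
Here $q$ is a quadratic form with $\Delta q\geq c$. We still have $H(\rho)\geq cI$.

Give $z$ the weight $1$ and $w$ the weight $2$. We may subtract from both $u$ and $\varphi$ a bounded polynomial $P$ with $H(P)=0$, and add to $\varphi$ the product of $\rho$ and a bounded affine function. This preserves $H(u)$ and the bounds above. We use it to simplify the Taylor expansion of $\varphi$ at $0$.

Adding a multiple of $\rho$ makes the quadratic part in $z$ harmonic, and we subtract that part together with the affine part. The part bilinear in $(z,w)$ has the form $P+(\mathbf b\cdot z)s$, where $\mathbf b$ is its entry $H_{12}$. We remove it by subtracting $P$ and adding $(\mathbf b\cdot z)\rho$. Finally, a cubic in $z$ is a harmonic cubic plus $(\beta\cdot z)|z|^2$. So we may assume that
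\begin{equation}\label{eq:nf}
\text{the only term of weight $\leq3$ in the expansion of $\varphi$ is }(\beta\cdot z)|z|^2,\qquad|\beta|\leq C .
\end{equation}
By \eqref{eq:g}, $H_{11}(0)=g(0)\Delta q$. Hence $g(0)>0$ and $H_{22}(0)\geq M-C$. Define $\delta>0$ and the function $r$ by
\begin{equation}\label{eq:delta}
\delta^2=\frac{g(0)}M+\frac{|\beta|^2}{M^2},\qquad r^2=\delta^2+|z|^2+|w| .
\end{equation}
Then $\delta\to0$. Near $0$ we use $(z,t)$ as coordinates on $\partial\Omega$.

\begin{lem}\label{lem:growth}
On $\partial\Omega$ near $0$, we have $|g|\leq CMr^2$, $|\partial_zg|\leq CMr$ and $|\partial_tg|\leq C$. In $\Omega$, we have
\begin{equation}\label{eq:growth}
\Delta_zu\leq CMr^2,\qquad|\nabla_tu|\leq C(r^2+M\delta^2|x|).
\end{equation}
\end{lem}
\begin{proof}
{\it Step 1: the boundary.} The bound on $\partial_tg$ is Lemma \ref{lem:mixed}. Let $x\in\partial\Omega$ be near $0$ and $\nu=\nabla\rho/|\nabla\rho|$. Let $T_x$ be the orthogonal complement of the octonionic line through $\nu$. It is the image of $\OO\times\{0\}$ under a spin rotation within $C|x|$ of the identity. For a unit vector $\tau\in T_x$, \eqref{eq:g} and a spin rotation give
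\begin{align*}
H(u)[\tau]&=H(\varphi)[\tau]+gH(\rho)[\tau],\\
H(u)[\tau,\nu]&=H(\varphi)[\tau,\nu]+gH(\rho)[\tau,\nu]+|\nabla\rho|g_\tau .
\end{align*}
By \eqref{eq:nf} and $|\beta|\leq M\delta$,
\[
|H(\varphi)[\tau]|\leq C(|\beta||z|+|z|^2+|w|)\leq CMr^2,\qquad|H(\varphi)[\tau,\nu]|\leq C|x| .
\]
Since $0<H(u)\leq MI$ on $\partial\Omega$, we have $H(u)[\tau,\nu]^2\leq M\,H(u)[\tau]$. It follows that $|g_\tau|\leq CM(r^2+|g|/M)^{1/2}$. Each coordinate vector $\partial_{z_i}$ of $\partial\Omega$ differs from a vector of $T_x$ by a tangent vector of length $O(|x|)$. So, by Lemma \ref{lem:mixed}, $\partial_zg$ satisfies the same bound.

On $\{t=0\}\cap\partial\Omega$ we have $|w|\leq C|z|^2$. Hence the function $(\delta^2+|z|^2+|g|/M)^{1/2}$ is $C$-Lipschitz in $z$ there. At $0$ it is at most $2\delta$. This gives $|g|\leq CMr^2$ for $t=0$, and then for all small $t$ because $|\partial_tg|\leq C$. The bound on $\partial_zg$ follows. Moreover,
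\[
\Delta_zu\leq2H(u)[\tau]+CM|x|^2\leq CMr^2 .
\]
Away from $0$ the last bound is trivial, so it holds on all of $\partial\Omega$.

{\it Step 2: the bound on $V=\Delta_zu$.} Let $\sigma=\delta^2+|x|^2+K_1d$, with $K_1\geq1$ so large that $L\sigma\leq-p$. We have $\nabla\sigma=K_1\nabla s+O(|x|)$ and $|\nabla w_k|_a^2=V$. Hence $V\leq C(|\nabla\sigma|_a^2+\sigma p)$. Also
\begin{align*}
L\sigma^{3/4}&\leq-c\,\sigma^{-5/4}(\sigma p+|\nabla\sigma|_a^2),\\
L(\sigma^2+|t|^2)^{3/8}&\leq C\sigma^{-5/4}(|\nabla\sigma|_a^2+V).
\end{align*}
So for large $K_2$, the function $F=K_2\sigma^{3/4}+(\sigma^2+|t|^2)^{3/8}$ satisfies
\[
LF\leq-\sigma^{-1/4}(p+V/\sigma).
\]
Since $|d-s|\leq C|x|^2$, $F$ is comparable to $r^{3/2}$.

Let $A=\max_{\overline\Omega}V^{3/4}/F$. If it is attained on $\partial\Omega$, then $A\leq CM^{3/4}$ by Step 1. Suppose that it is attained in $\Omega$ and $A\geq1$. At that point $V\geq\sigma$, and $|\nabla_zV|/V\leq C|\nabla_zF|/F\leq C|x|/\sigma$. Lemma \ref{lem:C1} gives $|\nabla_zf|\leq C(\sqrt f+|x|)$. Since $f\leq pV$ and $|x|^2\leq\sigma\leq V$,
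\[
|\Delta_zf|+|\nabla_zf||\nabla_zV|/V\leq C\big(1+\sqrt{f/\sigma}\big)\leq C(p+V/\sigma).
\]
By Lemma \ref{lem:Jac},
\[
-C\sigma^{-1/4}(p+V/\sigma)\leq L(V^{3/4})\leq A\,LF\leq-A\sigma^{-1/4}(p+V/\sigma).
\]
So $A\leq C$. In either case $V\leq CMr^2$.

{\it Step 3: the bound on $\nabla_tu$.} Fix $1\leq k\leq7$. On $\partial\Omega$ we have $u_{w_k}=\varphi_{w_k}+g\rho_{w_k}$, and $\rho_{w_k}=O(|x|)$ everywhere. Let $\ell$ be the linear Taylor polynomial of $\varphi_{w_k}+g(0)\rho_{w_k}$ at $0$. By \eqref{eq:nf}, $|\ell|\leq C(|w|+g(0)|x|)$. By Lemma \ref{lem:mixed}, $|u_{w_k}-\ell|\leq C|x|^2$ on $\partial\Omega$. Since $L(u_{w_k}-\ell)=f_{w_k}$, \eqref{eq:df} and Lemma \ref{lem:barrier} give $|u_{w_k}-\ell|\leq C(|x|^2+d)\leq Cr^2$ in $\Omega$.
\end{proof}

\subsection{The blow-up}
\begin{proof}[Proof of Proposition \ref{prop:bdry}]
Let $S(z,w)=(\delta z,\delta^2w)$ and $\hat\Omega=S^{-1}\Omega$. Define
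\[
\hat u=\frac{u\circ S}{M\delta^4},\quad\hat\varphi=\frac{\varphi\circ S}{M\delta^4},\quad\hat\rho=-\hat d=\frac{\rho\circ S}{\delta^2},\quad\hat g=\frac{g\circ S}{M\delta^2},\quad\hat f=\frac{f\circ S}{M^2\delta^2}.
\]
Then $\det H(\hat u)=\hat f$ and $\hat v:=\hat u-\hat\varphi=\hat g\hat\rho$. With $\hat\beta=\beta/(M\delta)$, \eqref{eq:delta} reads
\begin{equation}\label{eq:norm}
\hat g(0)+|\hat\beta|^2=1 .
\end{equation}
Pass to a subsequence such that $q\to q_\infty$ and $\hat\beta\to\beta_\infty$. Then $\hat\rho\to q_\infty-s$ and, by \eqref{eq:nf}, $\hat\varphi\to(\beta_\infty\cdot z)|z|^2$ in $C^4_{loc}$.

{\it Step 1: compactness.} By Lemmas \ref{lem:lap} and \ref{lem:growth},
\begin{equation}\label{eq:hat}
0<\Delta_z\hat u\leq C(1+|z|^2+|w|),\qquad0<\Delta_w\hat u\leq C.
\end{equation}
By Lemma \ref{lem:growth}, on bounded sets $\nabla_t\hat u\to0$ uniformly, and $\hat g|_{\partial\hat\Omega}$ is uniformly bounded and Lipschitz. By \eqref{eq:hat}, $\hat f$ is locally bounded. The last assertion of Lemma \ref{lem:C1} then gives $|\nabla\hat f|=O(1/M)$ on bounded sets. So, along a subsequence, $\hat f$ converges locally uniformly to a constant $\gamma\geq0$.

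To bound $\hat v$, extend it by zero outside $\hat\Omega$ and fix $z$. On bounded sets, $\nabla_t\hat v$ is bounded. The distribution $\Delta_w\hat v$ is a bounded function plus a surface measure of bounded density $|\hat g||\nabla_w\hat\rho|$. Take $\chi\in C_c^\infty(\RR^7)$ with $\int\chi=1$, and put $m(s)=\int\hat v(z,s+t)\chi(t)\,dt$. Then
\[
m''=\int\chi\,\Delta_w\hat v\,dt+\int\nabla_t\chi\cdot\nabla_t\hat v\,dt
\]
is a measure of locally bounded mass, and $m=0$ near $s=q_\infty(z)-1$. So $m$, and hence $\hat v$, is locally bounded, uniformly along the sequence and for bounded $z$.

By \eqref{eq:hat} and the $L^p$-estimates for the Laplacian, $\hat u$ is bounded in $W^{2,k}$ on bounded sets, up to the boundary, for every $k<\infty$. So a subsequence converges in $C^1$ on bounded sets to a function $U(z,s)$ on $\{s\geq q_\infty(z)\}$. The limit is a viscosity solution of $\det H(U)=\gamma$, and satisfies
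\[
H(U)\geq0,\qquad\Delta_zU\leq C(1+|z|^2+|s|),\qquad U_{ss}\leq C .
\]
It equals $(\beta_\infty\cdot z)|z|^2$ on the boundary. By \eqref{eq:norm}, $-U_s(0)+|\beta_\infty|^2=1$.

{\it Step 2: identification of the limit.} Write $q_\infty=k_0|z|^2+q_0$, with $k_0>0$ and $q_0$ harmonic. For a function $\Phi(z,s)$, let $\widetilde\Phi(z,s)=\Phi(z,q_0(z)+k_0s)$. Then
\begin{gather*}
\Delta_z\widetilde\Phi=\Delta_z\Phi+2\nabla_z\Phi_s\cdot\nabla q_0+\Phi_{ss}|\nabla q_0|^2,\\
\nabla_z\widetilde\Phi_s=k_0(\nabla_z\Phi_s+\Phi_{ss}\nabla q_0),\qquad\widetilde\Phi_{ss}=k_0^2\Phi_{ss}.
\end{gather*}
So this change of variables preserves the positivity of $H$ and multiplies $\det H$ by $k_0^2$. Theorem \ref{thm:Liou} therefore applies to $\widetilde U$. Together with the normalization at $0$, it gives
\[
\beta_\infty=0,\qquad\gamma=0,\qquad U=q_\infty(z)-s .
\]
In particular, $\hat g(0)\to1$ and $\hat\varphi\to0$ in $C^4_{loc}$.

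{\it Step 3: the contradiction.} By \eqref{eq:g} and \eqref{eq:nf}, at the origin
\begin{equation}\label{eq:at0}
H(\hat u)_{11}\to\Delta q_\infty>0,\qquad H(\hat u)_{22}\geq1-o(1),\qquad H(\hat u)_{12}=-\nabla_z\hat g(0)+o(1).
\end{equation}
We show that $\nabla_z\hat g(0)\to0$. Fix $i$, choose $\mathbf q\in\OO$ with $\operatorname{Re}(\mathbf qz)=\partial_{z_i}q(z)$, and put $Z=\partial_{z_i}+(\mathbf qz)\cdot\nabla_w$. Then $Z(q-s)=0$. So $Z\hat\rho\to0$ in $C^3_{loc}$, and $Z\hat\rho(0)=0$. Consider
\[
\Psi=Z\hat v-\hat g(0)Z\hat\rho=\hat\rho\,Z\hat g+(\hat g-\hat g(0))Z\hat\rho .
\]
By Step 2, $\Psi\to0$ uniformly on $\hat\Omega\cap\{|x|\leq1\}$. Since $\hat g$ is uniformly Lipschitz on the boundary, $|\Psi|\leq o(1)|x|^2$ on $\partial\hat\Omega\cap\{|x|\leq1\}$.

Let $\hat L$ and $\hat p$ be the operator and the Laplacian attached to $\hat u$. The flow of $Z$ consists of shears and translations, so $\hat LZ\hat u=Z\hat f$. Rescaling \eqref{eq:df} gives
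\[
|Z\hat f|\leq\frac CM\sqrt{\hat f}\,\Big(1+|Z\hat d|/\sqrt{\hat d}\Big)\qquad\text{for }|x|\leq1 .
\]
Hence $|\hat L\Psi|\leq o(1)\big(\hat p+|x|(\hat f/\hat d)^{1/2}\big)$ there.

At the origin, $H(\hat\rho+\hat\rho^2)\to\operatorname{diag}(\Delta q_\infty,2)$. So there is a fixed $r_0>0$ such that $\hat d-\hat d^2$ is comparable to $\hat d$ and satisfies the hypotheses of Lemma \ref{lem:barrier} on $\hat\Omega\cap\{|x|<r_0\}$, uniformly along the sequence. The lemma gives $|\Psi|\leq o(1)(|x|^2+\hat d)$. Therefore $\partial_{z_i}\hat g(0)=-\partial_s\Psi(0)\to0$.

Now \eqref{eq:at0} yields $\hat f(0)\geq\Delta q_\infty-o(1)$. This contradicts $\gamma=0$.
\end{proof}

\section{Proofs of the main theorems and their sharpness}
\begin{proof}[Proof of Theorems \ref{thm:int} and \ref{thm:glob}]
Let $\rho_0$ be a defining function as smooth as the boundary. For large $A$, $\rho_0+A\rho_0^2$ has positive octonionic Hessian near $\partial\Omega$. A regularized maximum with $\eta|x|^2-\eta'$, for suitable small constants, extends it inside. After multiplying by a constant, we obtain a defining function $\rho$ of the same class with $H(\rho)\geq2I$ on $\overline\Omega$. Extend $\rho$ and $\varphi$ to $\OO^2$ so that they are constant outside a compact set and $\rho>0$ outside $\overline\Omega$.

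Let $\chi_j$ be standard mollifiers whose supports shrink fast enough, and put
\[
\rho_j=\rho*\chi_j+1/j,\qquad\varphi_j=\varphi*\chi_j,\qquad f_j=f*\chi_j+1/j .
\]
The smooth domains $\Omega_j=\{\rho_j<0\}$ exhaust $\Omega$, and $\overline{\Omega_j}-\operatorname{supp}\chi_j\subset\Omega$. By Theorem B, with $\underline u=\varphi_j+A\rho_j$, the problems with these data have smooth solutions $u_j$. Condition \eqref{eq:S} holds uniformly for large $j$. By the Cauchy-Schwarz inequality,
\[
\sqrt{f_j(x)}=\sup\Big\{\int\zeta(y)\sqrt{f(x-y)}\,\chi_j(y)\,dy+\frac{\zeta_0}{\sqrt j};\ \ \zeta,\zeta_0\geq0,\ \int\zeta^2\chi_j+\zeta_0^2\leq1\Big\}.
\]
Since $\int\zeta\chi_j\leq1$, $\sqrt{f_j}$ inherits any Lipschitz or semiconvexity bound of $\sqrt f$. So (I) holds uniformly in Theorem \ref{thm:int}, and (II) holds uniformly in Theorem \ref{thm:glob}. By Lemma \ref{lem:C1} and the weak continuity of the Monge-Amp\`ere measure, a subsequence of $u_j$ converges locally uniformly to a Lipschitz solution $u$ of \eqref{eq:DP}.

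In Theorem \ref{thm:int}, $D^2\rho$ is uniformly continuous. So a fixed mollification of $\rho$ serves as the function $\rho_1$ of Proposition \ref{prop:int} for all large $j$. Hence $D^2u_j\leq C|\rho_j|^{-1}I$. As $\Delta u_j>0$, this gives $|D^2u_j|\leq C|\rho_j|^{-1}$, and Theorem \ref{thm:int} follows.

In Theorem \ref{thm:glob}, Proposition \ref{prop:bdry} gives $0<H(u_j)\leq CI$. This and the $L^p$-estimates for the Laplacian prove (1). For (2), apply \eqref{eq:var} to a constant unit field. It gives
\[
L(u_j)_{\xi\xi}\geq2\sqrt{f_j}\,\big(\sqrt{f_j}\big)_{\xi\xi}\geq-C\Delta u_j .
\]
So $(u_j)_{\xi\xi}+C|x|^2$ attains its maximum on $\partial\Omega_j$, where it is bounded by Proposition \ref{prop:bdry}. Together with $\Delta u_j>0$, this bounds $|D^2u_j|$ on $\Omega_j$.
\end{proof}

The first three examples adapt familiar real and complex ones; the first is that of Gamelin-Sibony \cite{GS}. In each of them $u$ is convex and depends locally on only one of $z,w$. So $\det H(u)=0$. We denote the unit ball by $B^2$ and take $0<\alpha<1$.

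\begin{exa}
On $B^2$, the function $u=(|z|^2-\frac12)_+^2+(|w|^2-\frac12)_+^2$ has the polynomial boundary values $(|z|^2-\frac12)^2$. It is not $C^2$.
\end{exa}

\begin{exa}
Let $s=\operatorname{Re}w$. On $B^2$, $u=|s|^{1+\alpha}$ has $C^{1,\alpha}$ boundary values. On the uniformly convex $C^{1,\alpha}$ domain $\{|x|^2+|s|^{1+\alpha}<1\}$, the function $u=|w|^2+|s|^{1+\alpha}$ has the boundary values $1-|z|^2$. Neither function is $C^{1,1}_{loc}$.
\end{exa}

\begin{exa}
Let $1<\gamma<2$. On $B^2$, the function $u=(1-|w|^2)^\gamma+2|w|^2$ has the boundary values $|z|^{2\gamma}+2|w|^2$, which are $C^2$. Along $\{z=0\}$, $\Delta u$ grows like $\operatorname{dist}(x,\partial B^2)^{\gamma-2}$. Letting $\gamma\downarrow1$ shows that the power in Theorem \ref{thm:int} is optimal. Taking $2\gamma=3+\alpha$ shows that $\varphi\in C^{3,\alpha}$ is not enough in Theorem \ref{thm:glob}.

For the latter $\gamma$, let $\psi(t)=t+t^\gamma$. The domain $\{\psi(|z|^2)+|w|^2<1\}$ is uniformly convex and $C^{3,\alpha}$. On it, $u=-\psi^{-1}(1-|w|^2)$ has the boundary values $-|z|^2$, and $\Delta u$ is unbounded.
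\end{exa}

The last example concerns $f$; see \cite{XW} for the real equation.

\begin{exa}
Let $G\in C_c^\infty(\{|w|<2\})$ with $0\leq G\leq1$, and $G=1$ for $|w|\leq1$. For small $\eta>0$, put $A=\eta^{-(1-\alpha)/2}$ and $f=A^2\eta^2G(w/\eta)$. Then $\|f\|_{C^{1,\alpha}}\leq C$. Let $u$ solve \eqref{eq:DP} on $B^2$ with $\varphi=0$.

The function $-(1+|x|^2)^{-3}$ has positive definite octonionic Hessian (cf. \cite[Section 5]{W}). So, by (b),
\[
\underline u=-C_0A\eta^2\big(1+|z|^2+|w|^2/\eta^2\big)^{-3}
\]
is a negative subsolution for a large constant $C_0$. Hence $-C_0A\eta^2\leq u\leq0$. Let $M=\|\Delta u\|_{L^\infty}$. Then $\Delta_zu\geq A^2\eta^2/M$ for $|w|<\eta$, and so $u(0)\leq-cA^2\eta^2/M$. Thus $M\geq cA$, which tends to infinity as $\eta\to0$.
\end{exa}

\end{document}
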